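\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,mathrsfs}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\tr}{\triangleright}
\newcommand{\e}{\epsilon}
\newcommand{\ovl}{\overline}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}

\title{\textsc{The $C_0(X)$-algebra of a net as a colimit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
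\maketitle

\begin{abstract}
Ruzzi and Vasselli associated a $C_0(X)$-algebra with any net (precosheaf) of $\rC^*$-algebras $\cA$
over a base $K$ of a locally compact Hausdorff space $X$, and characterized it by a universal property.
We give a short proof of their theorem that makes no use of fibres:
heteromorphisms of $\cA$ are the same as cocones on the algebras $C_0(Y,\cA_Y)$, $Y \in K$,
so the required algebra is the colimit of these.
The original proof tacitly relies on a property of $K$, and without it the theorem can fail.
Our proof needs a weaker property, and a supplementary argument determines exactly
the bases for which the theorem holds.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a locally compact Hausdorff space and $K$ a base of relatively compact open sets,
ordered by inclusion. One can spread $\rC^*$-algebras over $X$ by means of a \emph{net} $(\cA,\jmath)_K$,
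whose elements extend from small regions to large ones, or by means of a \emph{$C_0(X)$-algebra},
whose elements restrict from large regions to small ones.
This paper concerns the passage from the first structure to the second,
due to Ruzzi and Vasselli (\cite{RV}).

\

Nets come from algebraic quantum field theory, where $\cA_Y$ describes the measurements
that can be performed in a region $Y$ of spacetime. Their representations may depend on the fundamental group
of $X$ (\cite{RV12}), and turning a net into a $C_0(X)$-algebra allows one to study them
in terms of bundles. The link is the notion of \emph{heteromorphism}, a coherent way of realizing
the elements of each $\cA_Y$ as sections over $\ovl Y$ of a $C_0(X)$-algebra.
The main result of \cite{RV} (Theorems 4.2, 4.4 and Prop.~4.7 there\footnote{Statements
and numbering of \cite{RV} are those of the arXiv version.}) consists of two assertions:
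(i) a net defines, functorially, a $C_0(X)$-algebra $\sA$;
(ii) there is a heteromorphism $\tau$ from the net to $\sA$ through which any other
heteromorphism factors uniquely.

\

The proof in \cite{RV} works point by point. It forms a universal $\rC^*$-algebra $\cA_x$ for each $x \in X$,
generates $\sA$ by vector fields in $\prod_x \cA_x$, and defines $\tau$ by cutting off these fields.
A heteromorphism is then lifted on each fibre, and the lifts are reassembled. The conclusion rests on a
lemma on local sections, obtained from the semicontinuity of the norm.
The theorem is applied in \cite{RV2}, and the same construction is taken up in \cite[\S 5.3]{FP}
in the language of sheaves. We know of no other proof.

\

Here we replace each $\cA_Y$ by the $C_0(X)$-algebra $C_0(Y,\cA_Y)$.
Functions extend by zero, so these algebras again grow with $Y$, and a heteromorphism turns out to be
just a compatible family of $C_0(X)$-morphisms defined on them.
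All the arrows now point the same way, and (i), (ii) are the formal properties of the colimit
\[
\sA \ = \ \mathop{\mathrm{colim}}_{Y \in K} \, C_0(Y,\cA_Y)
\]
in the category of $C_0(X)$-algebras.
The proof involves no fibres, vector fields, semicontinuity or norm estimates;
it uses two textbook facts about algebras of vector-valued functions.
The fibres are read off afterwards from the universal property, and this shows that $\sA$ and $\tau$
are the very objects of \cite{RV}.

\

The hypotheses require a comment. In \cite{RV} assertion (ii) is stated for an arbitrary base,
and in that generality it is false, even for a base of intervals of $\bR$ (Ex.~\ref{ex.fail}).
The proof given there assumes that the members of $K$ containing a given $\ovl Y$ form a
non-empty, downward directed set. Our argument only requires this set to be connected.
We also prove (ii) under a still weaker condition, which we show to be necessary.
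Thus we obtain (i) for all bases, and (ii) for all the bases for which it is true.

\

The general tools we use are not new. The colimit is built by Freyd's solution set argument
(\cite[\S V.6]{ML}), and is the analogue over $X$ of Fredenhagen's universal algebra (\cite{Fre90}).
Blanchard studied amalgamated free products over $C(X)$ and computed their fibres by universality
(\cite[\S 3]{Bla}), while the existence of arbitrary colimits also follows from a recent
presentability theorem of Bunke (\cite[\S 5.3]{Bun}), which we do not need.
Extension by zero and skyscraper objects are borrowed from sheaf theory; for $\rC^*$-algebras see \cite{MN}.
What we add is the identification of heteromorphisms with cocones, and the exact condition on the base.

\

The plan is the following.

In \S \ref{s.pre} we fix the notation.

In \S \ref{s.coc} we turn heteromorphisms into cocones.

In \S \ref{s.main} we complete the proof (\S \ref{s.thm}), and then recover the results of \cite{RV}
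on fibres, injective nets and net bundles. The applications to $K$-homology are not revisited.

Finally, \S \ref{s.base} contains the counterexample and the characterization of the bases.
The previous sections do not depend on it.

\section{Preliminaries}
\label{s.pre}

This section collects the definitions, which follow \cite{RV}, and the standard facts that we use.
\emph{Throughout, $X$ is a locally compact Hausdorff space and $K$ is a base of non-empty,
relatively compact open subsets of $X$.} We do not need $X$ to be connected.

\subsection{Nets of $\rC^*$-algebras}

\paragraph{Posets.}
A poset is \emph{connected} if it is non-empty and any two of its elements are joined by a finite sequence
whose consecutive terms are comparable. For $F \subseteq X$ and $x \in X$ we write
\[
\omega_F := \{ U \in K : F \subseteq U \} \ , \qquad \omega_x := \omega_{\{x\}} \ .
\]
Since $K$ is a base, $\omega_x$ is downward directed, hence connected.

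\paragraph{Nets and morphisms.}
A \emph{net} $(\cA,\jmath)_K$ consists of unital $\rC^*$-algebras $\cA_Y$, $Y \in K$, and unital
$^*$-monomorphisms $\jmath_{Y'Y} : \cA_Y \to \cA_{Y'}$, $Y \subseteq Y'$, with
$\jmath_{Y''Y'} \circ \jmath_{Y'Y} = \jmath_{Y''Y}$.
It is a \emph{net bundle} if all the $\jmath_{Y'Y}$ are isomorphisms.
A \emph{morphism} $\theta : (\cA,\jmath)_K \to (\cA',\jmath')_K$ is a family of $^*$-morphisms
$\theta_Y : \cA_Y \to \cA'_Y$, not necessarily unital, with
$\theta_{Y'} \circ \jmath_{Y'Y} = \jmath'_{Y'Y} \circ \theta_Y$.

Given $P \subseteq K$, a morphism from the restricted net $(\cA,\jmath)_P$ \emph{to a $\rC^*$-algebra} $B$
is a family of $^*$-morphisms $\theta_Y : \cA_Y \to B$, $Y \in P$, with
$\theta_{Y'} \circ \jmath_{Y'Y} = \theta_Y$.
If every morphism from $(\cA,\jmath)_P$ to a $\rC^*$-algebra factors uniquely through $\theta$,
then $(B,\theta)$ is called the \emph{universal $\rC^*$-algebra} of $(\cA,\jmath)_P$.

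\subsection{$C_0(X)$-algebras and their presheaves}

\paragraph{Restrictions.}
A \emph{$C_0(X)$-algebra} is a $\rC^*$-algebra $\sB$ on which $C_0(X)$ acts non-degenerately
by central multipliers; the action need not be faithful. A \emph{$C_0(X)$-morphism} is a $C_0(X)$-linear
$^*$-morphism. The \emph{restriction} of $\sB$ to a closed set $F$ is its quotient by the closed ideal
$C_0(X-F)\sB$; functions equal to $1$ on $F$ act on it as the identity.
For $F = \ovl Y$, $Y \in K$, and for $F = \{x\}$ we denote the quotient maps by
\[
r_Y : \sB \to S_Y\sB \ , \qquad r^x : \sB \to \sB_x \ .
\]
If $Y \subseteq Y'$, then $r_Y = r_{YY'} \circ r_{Y'}$ for a unique $r_{YY'} : S_{Y'}\sB \to S_Y\sB$.
A $C_0(X)$-morphism $\eta : \sB \to \sB'$ descends to $^*$-morphisms
$\eta^{s,Y} : S_Y\sB \to S_Y\sB'$, which are functorial in $\eta$ and commute with the $r_{YY'}$.

A function $f \in C_0(Y)$, extended by zero, annihilates $C_0(X - \ovl Y)$.
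So we may set $f \tr r_Y(b) := fb$ for $b \in \sB$.
On choosing representatives one sees that $f \otimes w \mapsto f \tr w$ is a $C_0(X)$-linear $^*$-morphism
from the algebraic tensor product $C_0(Y) \odot S_Y\sB$ to $\sB$, and that
\begin{equation}
\label{eq.tr}
\eta(f \tr w) = f \tr \eta^{s,Y}(w) \ , \qquad f \tr r_{YY'}(w') = f \tr w'
\end{equation}
for $f \in C_0(Y)$, $w \in S_Y\sB$, $w' \in S_{Y'}\sB$.

\paragraph{Heteromorphisms.}
A \emph{heteromorphism} $\phi : (\cA,\jmath)_K \nrightarrow \sB$ is a family of $^*$-morphisms
$\phi_Y : \cA_Y \to S_Y\sB$ such that
\begin{equation}
\label{eq.het}
r_{YY'} \circ \phi_{Y'} \circ \jmath_{Y'Y} = \phi_Y \ , \qquad Y \subseteq Y' \ .
\end{equation}
Its composite with a $C_0(X)$-morphism $\eta$ is the heteromorphism
$\eta^s \circ \phi := \{ \eta^{s,Y} \circ \phi_Y \}$.

\paragraph{Standard facts.}
For $U \subseteq X$ open and $A$ a $\rC^*$-algebra, $C_0(U,A)$ is a $C_0(X)$-algebra under pointwise multiplication.
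\begin{itemize}
\item[(F1)] $C_0(U) \odot A$ is dense in $C_0(U,A)$, and any $^*$-morphism from it to a $\rC^*$-algebra
extends to $C_0(U,A)$. This is the nuclearity of $C_0(U)$, see \cite[Chap.~6]{Mur}.
\item[(F2)] The restriction of $C_0(U,A)$ to a closed set $F$ is $C_0(U \cap F,A)$, the quotient map being
the restriction of functions (it is onto by the Tietze theorem).
\end{itemize}
A third fact enters only after the main theorem has been proved.
\begin{itemize}
\item[(F3)] An element $b$ of a $C_0(X)$-algebra vanishes if $r^x(b) = 0$ for all $x \in X$, see \cite{Nil96}.
(By Schur's lemma, each irreducible representation factors through some $r^x$.)
\end{itemize}

\section{Heteromorphisms and cocones}
\label{s.coc}

In this section we remove the restriction maps from the notion of heteromorphism.
Given a net $(\cA,\jmath)_K$, consider the $C_0(X)$-algebras and $C_0(X)$-morphisms
\[
\cD_Y := C_0(Y,\cA_Y) \ , \qquad
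\imath_{Y'Y} : \cD_Y \to \cD_{Y'} \ , \ \ f \otimes t \mapsto f \otimes \jmath_{Y'Y}(t) \ , \qquad Y \subseteq Y' \ .
\]
A \emph{cocone} into a $C_0(X)$-algebra $\sB$ is a family of $C_0(X)$-morphisms $\psi_Y : \cD_Y \to \sB$
such that $\psi_{Y'} \circ \imath_{Y'Y} = \psi_Y$ for all $Y \subseteq Y'$.

By (F1), a heteromorphism $\phi : (\cA,\jmath)_K \nrightarrow \sB$ defines $C_0(X)$-morphisms
\[
\phi^\flat_Y : \cD_Y \to \sB \ , \qquad \phi^\flat_Y(f \otimes t) := f \tr \phi_Y(t) \ .
\]
They form a cocone by (\ref{eq.het}) and the second identity in (\ref{eq.tr}). The first identity gives
\begin{equation}
\label{eq.nat}
(\eta^s \circ \phi)^\flat = \eta \circ \phi^\flat
\end{equation}
for any $C_0(X)$-morphism $\eta : \sB \to \sB'$. To go back we need some room around $\ovl Y$.

\begin{definition}
The base $K$ is \textbf{collared} if the poset $\omega_{\ovl Y}$ is connected for every $Y \in K$.
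\end{definition}

The proof of \cite[Theorem 4.2]{RV} picks an element of $\omega_{\ovl Y}$ and, given two of them,
a third one contained in both. So every base to which that proof applies is collared;
an example is the base of arcs of $S^1$ with proper closure.
Upward directed bases, such as the double cones of Minkowski spacetime, are collared too.

\begin{lemma}
\label{lem.bij}
If $K$ is collared, then $\phi \mapsto \phi^\flat$ is a bijection from the heteromorphisms
into $\sB$ onto the cocones into $\sB$.
\end{lemma}

\begin{proof}
Let $\psi$ be a cocone, $Y \in K$ and $U \in \omega_{\ovl Y}$.
By (F2) we have $S_Y\cD_U = C(\ovl Y,\cA_U)$, and this algebra contains the constant functions.
So we get a $^*$-morphism
\[
\psi^\sharp_Y : \cA_Y \to S_Y\sB \ , \qquad
\psi^\sharp_Y(t) := \psi_U^{s,Y} \big( 1 \otimes \jmath_{UY}(t) \big) \ .
\]
Replacing $U$ by $U' \supseteq U$ does not change it, because $\psi_U = \psi_{U'} \circ \imath_{U'U}$
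and $\imath_{U'U}^{s,Y}$ takes $1 \otimes \jmath_{UY}(t)$ to $1 \otimes \jmath_{U'Y}(t)$.
As $\omega_{\ovl Y}$ is connected, $\psi^\sharp_Y$ does not depend on $U$.
For $Y \subseteq Y'$ we may therefore compute $\psi^\sharp_Y$ and $\psi^\sharp_{Y'}$ with the same $U$,
and (\ref{eq.het}) holds because constants restrict to constants. Thus $\psi^\sharp$ is a heteromorphism.

We have $(\psi^\sharp)^\flat = \psi$, since for $f \in C_0(Y)$, by (\ref{eq.tr}),
\[
f \tr \psi^\sharp_Y(t) \ = \ \psi_U \big( f \otimes \jmath_{UY}(t) \big) \ = \ \psi_Y(f \otimes t) \ .
\]
We have $(\phi^\flat)^\sharp = \phi$, since for $g \in C_0(U)$ equal to $1$ on $\ovl Y$,
\[
(\phi^\flat)^\sharp_Y(t) \ = \ r_Y \big( g \tr \phi_U(\jmath_{UY}(t)) \big)
\ = \ r_{YU} \big( \phi_U(\jmath_{UY}(t)) \big) \ = \ \phi_Y(t) \ . \qedhere
\]
\end{proof}

\section{From cocones to $C_0(X)$-algebras}
\label{s.main}

We now construct the universal cocone and deduce the main theorem.
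Afterwards we compare the outcome with the construction of \cite{RV}, and discuss when it is faithful.

\subsection{The $C_0(X)$-algebra of a net}
\label{s.thm}

\begin{lemma}
\label{lem.col}
For any net $(\cA,\jmath)_K$ there are a $C_0(X)$-algebra $\sA$ and a cocone $\kappa$ into $\sA$,
whose ranges generate $\sA$, such that every cocone into a $C_0(X)$-algebra $\sB$ equals $\eta \circ \kappa$
for a unique $C_0(X)$-morphism $\eta : \sA \to \sB$.
\end{lemma}

\begin{proof}
The $\rC^*$-algebra generated by the ranges of a cocone $\psi$ is stable under $C_0(X)$.
The action on it is non-degenerate, as $\psi_Y(a) = h \psi_Y(a)$ for any $h \in C_0(X)$ equal to $1$ on $\ovl Y$.
So it is a $C_0(X)$-algebra, and its cardinality is bounded in terms of the net alone.
Hence there is a \emph{set} of cocones $\psi^\lambda$, into $C_0(X)$-algebras $\sB^\lambda$,
such that any cocone is some $\psi^\lambda$ followed by an injective $C_0(X)$-morphism. Define
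\[
\kappa_Y(a) := \{ \psi^\lambda_Y(a) \}_\lambda \in \prod_\lambda \sB^\lambda \ , \qquad Y \in K \ , \ a \in \cD_Y \ ,
\]
and let $\sA$ be the $\rC^*$-algebra generated by these elements.
With the componentwise action it is a $C_0(X)$-algebra, for the same reason as above, and $\kappa$ is a cocone.
The coordinate projections provide $\eta$, which is unique because it is prescribed on generators.
\end{proof}

\begin{theorem}
\label{thm.main}
\begin{itemize}
\item[(i)] The assignment $(\cA,\jmath)_K \mapsto \sA$ is a functor from nets over $K$ to $C_0(X)$-algebras.
\item[(ii)] Let $K$ be collared. Then there is a heteromorphism $\tau : (\cA,\jmath)_K \nrightarrow \sA$,
natural in the net, such that each heteromorphism $\phi : (\cA,\jmath)_K \nrightarrow \sB$ has the form
$\phi = \bar\phi^s \circ \tau$ for exactly one $C_0(X)$-morphism $\bar\phi : \sA \to \sB$.
\end{itemize}
\end{theorem}

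\begin{proof}
$(i)$ A morphism $\theta : (\cA,\jmath)_K \to (\cA',\jmath')_K$ yields the cocone
$\{ \kappa'_Y \circ (\mathrm{id} \otimes \theta_Y) \}$ into $\sA'$. It equals $\theta_* \circ \kappa$
for a unique $\theta_* : \sA \to \sA'$, and by uniqueness $\theta \mapsto \theta_*$ preserves identities and composition.

$(ii)$ By Lemma \ref{lem.bij} there is a unique heteromorphism $\tau$ with $\tau^\flat = \kappa$.
By the same lemma and (\ref{eq.nat}), for a $C_0(X)$-morphism $\eta : \sA \to \sB$ we have
\[
\phi = \eta^s \circ \tau \quad \Longleftrightarrow \quad \phi^\flat = \eta \circ \kappa \ ,
\]
and by Lemma \ref{lem.col} the latter equation has exactly one solution.
Naturality, $\theta_*^s \circ \tau = \tau' \circ \theta$, holds because $\flat$ takes both sides to $\theta_* \circ \kappa$.
\end{proof}

\subsection{The fibres}

By (F2), the fibre of $\cD_Y$ at $x$ is $\cA_Y$ when $x \in Y$, and zero otherwise.
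Hence a cocone $\psi$ into $\sB$ induces a morphism $\psi^x : (\cA,\jmath)_{\omega_x} \to \sB_x$, determined by
\begin{equation}
\label{eq.fib}
r^x(\psi_Y(a)) =
\begin{cases}
\psi^x_Y(a(x)) \ , & x \in Y \ , \\
0 \ , & x \notin Y \ ,
\end{cases}
\qquad a \in \cD_Y \ .
\end{equation}
Given a $\rC^*$-algebra $B$, we write $B_{[x]}$ for the \emph{skyscraper} $C_0(X)$-algebra,
namely $B$ with the action $hb := h(x)b$. Its fibre at $x$ is $B$.

\begin{proposition}
\label{prop.fib}
For any base $K$ and any $x \in X$, the pair $(\sA_x,\kappa^x)$ is the universal $\rC^*$-algebra of $(\cA,\jmath)_{\omega_x}$.
\end{proposition}

\begin{proof}
The $C_0(X)$-morphisms into $B_{[x]}$ are the $^*$-morphisms into $B$ that factor through $r^x$.
Thus those defined on $\sA$ are the $^*$-morphisms $\sA_x \to B$.
Likewise, cocones into $B_{[x]}$ are the morphisms $(\cA,\jmath)_{\omega_x} \to B$,
since for $x \notin Y$ the relation $\psi_{Y'} \circ \imath_{Y'Y} = \psi_Y$ reads $0=0$.
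So the assertion is Lemma \ref{lem.col} for $\sB = B_{[x]}$.
\end{proof}

\begin{remark}
\label{rem.same}
In \cite{RV} the above universal $\rC^*$-algebra is denoted by $(\cA_x,\e^x)$.
By (F3) and (\ref{eq.fib}), the map $\{ r^x \}_x$ identifies $\sA$ with the $\rC^*$-subalgebra of $\prod_x \cA_x$
generated by the fields equal to $f(x)\,\e^x_Y(t)$ on $Y$ and to zero elsewhere,
where $Y \in K$, $f \in C_0(Y)$, $t \in \cA_Y$. This is the definition of $\sA$ in \cite[\S 4.1]{RV}.
For $K$ collared, and $U,g$ as in the proof of Lemma \ref{lem.bij}, we have
$\tau_Y(t) = r_Y(\kappa_U(g \otimes \jmath_{UY}(t)))$, which is the formula defining $\tau$ there.
\end{remark}

\subsection{Injective nets and net bundles}

A \emph{representation} of a net is a morphism $\pi$ into a net bundle of algebras $B(\mathcal{H}_Y)$,
with $\mathcal{H}_Y$ Hilbert spaces. The net is \emph{non-degenerate} if it has a non-zero representation,
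and \emph{injective} if it has one with all the $\pi_Y$ faithful.
The next statement recovers \cite[Props.~4.10, 4.13]{RV}.

\begin{proposition}
Let $(\cA,\jmath)_K$ be a net.
\begin{itemize}
\item[(i)] If it is non-degenerate, then $\sA \neq 0$.
\item[(ii)] If it is injective and $\tau$ is a heteromorphism with $\tau^\flat = \kappa$, then each $\tau_Y$ is injective.
\item[(iii)] If it is a net bundle, then the maps $\kappa_Y : C_0(Y,\cA_Y) \to C_0(Y)\sA$ are isomorphisms,
with locally constant transition maps.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pi$ be a morphism into a net bundle $(\cB,y)_K$, and fix $x \in Y \in K$.
For $V \in \omega_x$ put $\sigma_V := y_{YW} \circ y_{VW}^{-1} \circ \pi_V$, where $W \in \omega_x$, $W \subseteq V \cap Y$.
Shrinking $W$ does not affect $\sigma_V$. Since $\omega_x$ is downward directed, we obtain a
morphism $\sigma : (\cA,\jmath)_{\omega_x} \to \cB_Y$ with $\sigma_Y = \pi_Y$.
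By Prop.~\ref{prop.fib} it factors through $\kappa^x$, so
\[
\ker \kappa^x_Y \subseteq \ker \pi_Y \ .
\]
This gives $(i)$. It also gives $(ii)$, because $\tau_Y(t) = 0$ implies $\kappa_Y(f \otimes t) = 0$
for all $f \in C_0(Y)$, and so $\kappa^x_Y(t) = 0$.

For $(iii)$ we take $\pi$ to be the identity; then $\kappa_Y$ is injective by (\ref{eq.fib}).
If $V,W \in K$ and $W \subseteq V \cap Y$, the cocone relations yield
\begin{equation}
\label{eq.trans}
\kappa_V(f \otimes t) = \kappa_Y \big( f \otimes \jmath_{YW} \jmath_{VW}^{-1}(t) \big) \ , \qquad f \in C_0(W) \ , \ t \in \cA_V \ .
\end{equation}
As $W$ varies, these $f$ span a dense subspace of $C_0(V \cap Y)$.
So the range of $\kappa_Y$ contains all the $\kappa_V(f \otimes t)$ with $f \in C_0(V \cap Y)$, which generate $C_0(Y)\sA$.
Finally, (\ref{eq.trans}) says that the transition map from $V$ to $Y$ is constant on each $W$.
\end{proof}

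\section{The role of the base}
\label{s.base}

In this section we show that the universal property does need a hypothesis on $K$, and we find the exact one.

\begin{example}
\label{ex.fail}
Let $K$ be the base of $\bR$ given by the open intervals of length at most $1$; it is a good base in the sense of \cite{RV}.
As $Y := (0,1)$ is maximal in $K$, we get a net by setting $\cA_Y := \bC^2$ and $\cA_V := \bC 1$ for $V \neq Y$.
By Rem.~\ref{rem.same},
\[
\sA = \{ a \in C_0(\bR,\bC^2) \, : \, a(x) \in \bC 1 \ \text{for} \ x \notin Y \} \ .
\]
So $S_Y\sA$ consists of the functions in $C([0,1],\bC^2)$ that are scalar at the endpoints.
Its only projections are $0$ and $1$, hence no $^*$-morphism $\cA_Y \to S_Y\sA$ is injective.
On the other hand, the constant functions define a heteromorphism $\phi$ into $C_0(\bR,\bC^2)$ with $\phi_Y$ injective.
Thus $\phi$ does not factor through any heteromorphism into $\sA$.
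\end{example}

The right condition says that $\omega_x$ is final, in the sense of \cite[\S IX.3]{ML}, in the poset
$\ovl\omega_x := \{ Y \in K : x \in \ovl Y \}$.

\begin{theorem}
\label{thm.base}
The following are equivalent:
\begin{itemize}
\item[(a)] the conclusion of Theorem \ref{thm.main}(ii) holds for every net over $K$;
\item[(b)] the poset $\omega_{Y \cup \{x\}}$ is connected for all $Y \in K$ and $x \in \ovl Y$.
\end{itemize}
In this case $\tau$ can be chosen with $\tau^\flat = \kappa$.
\end{theorem}

\begin{proof}
$(b) \Rightarrow (a)$. It suffices to show that $\flat$ is still bijective, as the proof of Theorem \ref{thm.main}
uses the hypothesis on $K$ only for this. For $w = r_Y(b) \in S_Y\sB$ and $x \in \ovl Y$ we write $w(x) := r^x(b)$.
These values determine $w$: apply (F3) to the $C_0(X)$-algebra $S_Y\sB$, whose fibre is $\sB_x$ for $x \in \ovl Y$
and zero elsewhere.

Let $\psi$ be a cocone. If $\phi^\flat = \psi$, then $\phi_U(s)(x) = \psi^x_U(s)$ for $x \in U$, $s \in \cA_U$,
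and (\ref{eq.het}) gives
\begin{equation}
\label{eq.val}
\phi_Y(t)(x) = \psi^x_U(\jmath_{UY}(t)) \ , \qquad t \in \cA_Y \ , \ x \in \ovl Y \ , \ U \in \omega_{Y \cup \{x\}} \ .
\end{equation}
By (b) such a $U$ always exists, so there is at most one $\phi$.
To construct it, note that the right-hand side of (\ref{eq.val}) is the same for comparable $U$'s,
hence by (b) it is independent of $U$.
Cover the compact set $\ovl Y$ by $U_1,\ldots,U_n \in \omega_Y$, choose $g_k \in C_0(U_k)$ with $\sum_k g_k = 1$ on $\ovl Y$, and set
\[
\phi_Y(t) := \sum_k r_Y \big( \psi_{U_k}( g_k \otimes \jmath_{U_kY}(t) ) \big) \ .
\]
By (\ref{eq.fib}) this element has the values (\ref{eq.val}). Each value is a $^*$-morphism in $t$, hence so is $\phi_Y$.
Using the same $U \in \omega_{Y' \cup \{x\}}$ for $Y$ and for $Y' \supseteq Y$ we get (\ref{eq.het}).
Taking $U = Y$ we see that $f \tr \phi_Y(t)$ and $\psi_Y(f \otimes t)$, $f \in C_0(Y)$, have the same image in $\sB_x$ for $x \in Y$.
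Both images vanish for $x \notin Y$, so $\phi^\flat = \psi$.

\smallskip

$(a) \Rightarrow (b)$. Fix $Y \in K$ and $x \in \ovl Y$. We test the universal property on
$\bC_{[x]}$.\footnote{If only faithful actions of $C_0(X)$ are allowed, the property for $\bC_{[x]}$ follows
from the one for $\bC_{[x]} \oplus C_0(X)$, since (hetero)morphisms into a direct sum are pairs of (hetero)morphisms.}
The algebra $S_V\bC_{[x]}$ is $\bC$ for $V \in \ovl\omega_x$ and zero otherwise,
so heteromorphisms into $\bC_{[x]}$ are the morphisms $(\cA,\jmath)_{\ovl\omega_x} \to \bC$.
By Prop.~\ref{prop.fib}, the $C_0(X)$-morphisms $\sA \to \bC_{[x]}$ are the morphisms $(\cA,\jmath)_{\omega_x} \to \bC$.
Hence any net has as many morphisms to $\bC$ over $\ovl\omega_x$ as over $\omega_x$.

Over a poset with $c$ connected components, the constant net $\bC$ has $2^c$ such morphisms.
Since $\omega_x$ is connected, so is $\ovl\omega_x$.
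Consider now the net with $\cA_V := \bC^2$ for $V \supseteq Y$ and $\cA_V := \bC 1$ otherwise, the maps $\jmath$ being the inclusions.
Over a connected $P \subseteq K$, a non-zero morphism to $\bC$ is unital on every $\cA_V$,
so it amounts to choosing one of the two characters of $\bC^2$ on each component of $P \cap \omega_Y$.
Now $\ovl\omega_x \cap \omega_Y$ has the least element $Y$, hence exactly one component.
Therefore $\omega_x \cap \omega_Y = \omega_{Y \cup \{x\}}$ has exactly one component as well.
\end{proof}

\end{document}
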